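# Limits of local quantum gate verification and their application in state certification

Claude

*Autonomous unpublished manuscript*

**Abstract.** With unrestricted inputs and measurements, the number of trials needed to verify a quantum gate does not depend on the number $n$ of qubits. We show that this cannot hold for local operations. We construct $n$-qubit gates for which every protocol with product inputs and adaptive local measurements needs $\Omega(\sqrt n\,\epsilon^{-1}\ln\delta^{-1})$ trials at infidelity $\epsilon$ and significance level $\delta$. If the protocol must also accept devices of infidelity $\eta\epsilon$, the worst-case cost is $\exp[\Omega((\eta^2n)^{1/3})]$. In the other direction, we verify multi-qubit Controlled-Z(X) gates with $\lceil6\epsilon^{-1}\ln\delta^{-1}\rceil$ Pauli trials, removing the factor $n$ of earlier protocols. The lower bounds also hold for pure states. Hence single-qubit measurements cannot certify every state with a constant number of copies, and they cannot achieve constant tolerance, or estimate fidelity, with polynomially many.

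---

A benchmarking device is useful only if it is easier to trust than the device it examines [1]. For a multi-qubit gate, the natural trusted operations are product-state preparation and single-qubit measurement. It is therefore important to know how many extra trials this restriction costs.

Quantum state verification [2] certifies infidelity $\epsilon$ with a number of tests proportional to $\epsilon^{-1}$, compared with $\epsilon^{-2}$ for direct fidelity estimation [3]. Zeng, Zhou and Liu [4] carried it over to gates, as did Refs. [5,6]. The main theorem of Ref. [4] gives the optimal strategy in dimension $d$, with at most $\lceil\frac{d+1}{d\epsilon}\ln\delta^{-1}\rceil$ trials. That strategy generally uses entangled inputs and measurements. The local protocols of Refs. [4–6] cover special families, with constant overhead for Clifford gates and overhead linear in $n$ for multi-qubit Controlled-Z gates.

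Local measurements have since proved powerful. They certify almost all states [7], even with constant overhead and constant tolerance [8]. Adaptive local measurements certify every state [9,10], and Gupta, He and O'Donnell [10] showed that overhead $O(n)$ and tolerance $1/(2n)$ suffice. They asked whether any lower bound beyond $\Omega(1/\epsilon)$ holds, and whether the tolerance can be made constant. The lower bounds that we know of restrict either the adaptivity or the measurement axes.

Here we prove lower bounds against all local operations and classical communication (LOCC). Section I fixes the model. Section II constructs the hard gates and proves the two main theorems. Section III gives a constant-overhead protocol for Controlled-Z(X) gates. Section IV applies the theorems to state certification and fidelity estimation. Section V lists what remains open and compares the results with related work.

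## I. Preliminaries

Throughout, $c,C,c_0,C_0,\dots$ are positive absolute constants. The unnumbered ones may change from line to line.

### A. Gate fidelity and local protocols

Let $\mathcal U$ be the channel of an $n$-qubit gate $U$, and let $\Phi_{\mathcal E}$ be the normalized Choi state of a channel $\mathcal E$. The entanglement fidelity and infidelity are
$$F(\mathcal U,\mathcal E)=\mathrm{Tr}(\Phi_{\mathcal U}\Phi_{\mathcal E}),\qquad r(\mathcal U,\mathcal E)=1-F(\mathcal U,\mathcal E).$$

In a *local trial*, Alice sends a pure product state once through the channel. She then performs a finite LOCC measurement in which each output qubit is a party. The order, the bases and the strengths of the measurements may all be adaptive, and a qubit may be measured repeatedly. A *local protocol* consists of $N$ such trials and a decision. Each trial may be chosen at random and may depend on all earlier records. Mixed separable inputs are covered by this randomness.

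The strategies of Ref. [4] repeat a random test that $\mathcal U$ always passes. If input $\rho_l$ and pass operator $E_l$ are used with probability $p_l$, the pass probability is $\mathrm{Tr}(\Omega\Phi_{\mathcal E})$, where $\Omega=2^n\sum_lp_l\rho_l^T\otimes E_l$. Its maximum over channels with $r\ge\epsilon$ is denoted by $P(\epsilon,\Omega)$.

Define $D(\mathcal E,\mathcal E')$ as the supremum, over local trials, of the total variation distance between the outcome distributions for $\mathcal E$ and $\mathcal E'$.

**Observation 1.** *Suppose a local protocol accepts $\mathcal E$ with probability at least $1-\delta$ and accepts $\mathcal E'$ with probability at most $\delta$. If $D=D(\mathcal E,\mathcal E')\le1/2$, then $N\ge(2D)^{-1}\ln(1/2\delta)$.*

*Proof.* Given identical earlier records, the next outcomes of the two experiments can be coupled to agree with probability at least $1-D$. The decisions then agree with probability at least $(1-D)^N$. When they agree, one of them is wrong. Hence $2\delta\ge(1-D)^N\ge e^{-2DN}$. ∎

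### B. The known universal upper bound

Every $n$-qubit pure state has an adaptive single-qubit test that always accepts it and rejects any other state with probability at least $1/n$ times the infidelity [10]. Suppose the inputs are drawn uniformly from the all-$X$, all-$Y$ and all-$Z$ product bases, and each ideal output is tested with spectral gap $\nu$. Then $P(\epsilon,\Omega)\le1-\frac23\nu\epsilon$ [6]. Combining these two results, every gate has a local strategy with
$$N\le\left\lceil\frac{3n}{2\epsilon}\ln\delta^{-1}\right\rceil.\tag{1}$$

## II. General limits of local gate verification

The hard gate is a controlled product of single-qubit rotations. Each control value $j$ carries a label $k_j\in\mathbb R^L$, and the noise destroys the coherence between values with distant labels. The rotations are chosen so that every local measurement, in any basis, reveals information about the label. Once a small fraction of the qubits has been measured, only nearby labels remain, and the noise hardly acts on those.

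We construct the gates in Section II A and analyze local measurements in Section II B. The main theorems follow in Sections II C and II D.

### A. Construction of the gates

Let $n$ be sufficiently large, and let $L$ be an integer with $12\le L\le n^{3/4}$. Set
$$m=\lfloor n/1000\rfloor,\qquad h=21m,\qquad J=2^h,\qquad u_0=1/2000.$$
There are $h$ control qubits and $n-h$ target qubits. We need two ingredients, both proved in Appendix A. The first is a form of the known fact that random states are far from all product states [11].

**Lemma 1.** *The control register has an orthonormal basis $\{|b_j\rangle\}_{j=1}^J$ with $|\langle b_j|0\cdots0\rangle|^2=1/J$ and $|\langle b_j|a\rangle|^2\le J^{-7/8}$ for every product state $|a\rangle$.*

**Lemma 2.** *There are constants $C_0\in\mathbb N$ and $c_0>0$ such that, for $M=C_0L$, some real $9\times L$ matrices $G_1,\dots,G_M$ have the following properties.*

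*(a) The stacked $9M\times L$ matrix has operator norm at most $5\sqrt M$.*

*(b) For every $L\times9$ matrix $O$ with orthonormal columns, the least singular value obeys $\sigma_{\min}(G_\tau O)\ge c_0$ for all but at most $M/8000$ indices $\tau$.*

Assign types $\tau(i)\in\{1,\dots,M\}$ to the target qubits cyclically, so that each type occurs at most $2n/M$ times. Reading $\mathbb R^9$ as the $3\times3$ matrices, define
$$B_i(k)=G_{\tau(i)}k/\sqrt L.$$
Let $\mathcal K$ be the convex set of $k\in[-1,1]^L$ for which every entry of every $B_i(k)$ has modulus at most $1/54$. Let $\pi$ be the standard Gaussian measure conditioned on $\mathcal K$.

Write $R(V)$ for the Bloch rotation of $V\in SU(2)$. Independently for each $j$, draw $k_j$ from $\pi$. Given $k_j$, draw $V_{ij}$ independently for each target $i$, with density
$$1+3\,\mathrm{Tr}[B_i(k_j)^TR(V)]\ \ge\ \tfrac12$$
relative to the Haar measure. The Haar averages of $R_{ab}$ and $R_{ab}R_{a'b'}$ are $0$ and $\delta_{aa'}\delta_{bb'}/3$. Therefore
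$$\mathbb E[R(V_{ij})\mid k_j]=B_i(k_j).\tag{2}$$

With $V_j=\bigotimes_iV_{ij}$ and $\Pi_j=|b_j\rangle\langle b_j|\otimes\mathbb I$, the gate and its noisy versions are
$$U=\sum_j|b_j\rangle\langle b_j|\otimes V_j,\qquad
\Lambda_s(\rho)=\sum_{j,j'}e^{-s|k_j-k_{j'}|^2}\,\Pi_jU\rho U^\dagger\Pi_{j'}\quad(s\ge0).$$
The map $\Lambda_s$ is a channel: it is $U$ followed by the random unitary $\sum_je^{\mathrm i\theta\cdot k_j}\Pi_j$, where $\theta$ is a centered Gaussian vector with covariance $2s\mathbb I$. It follows that $\Lambda_0=\mathcal U$ and
$$F(\mathcal U,\Lambda_s)=J^{-2}\sum_{j,j'}e^{-s|k_j-k_{j'}|^2}.\tag{3}$$

### B. Local measurements on the output

Fix a product input $|a\rangle=|a_C\rangle|a_T\rangle$ with unit Bloch vectors $\mathbf a_i$. Then
$$U|a\rangle=\sum_j\gamma_j|\phi_j\rangle,\qquad \gamma_j=\langle b_j|a_C\rangle,\qquad|\phi_j\rangle=|b_j\rangle\otimes V_j|a_T\rangle.$$
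Every nonzero positive product operator is a multiple of
$$E(\mathbf u)=\bigotimes_{i=1}^n(\mathbb I+\mathbf u_i\cdot\boldsymbol\sigma)=E_C\otimes E_T,\qquad|\mathbf u_i|\le1.$$
Call a target qubit *strong* if $|\mathbf u_i|\ge u_0$. Call $\mathbf u$ *admissible* if exactly $m$ targets are strong. With products running over the targets, put
$$v_j=|\gamma_j|^2\langle b_j|E_C|b_j\rangle,\qquad
\ell(k)=\prod_i\big(1+\mathbf u_i\cdot B_i(k)\mathbf a_i\big),$$
$$p_j=|\gamma_j|^2\langle\phi_j|E(\mathbf u)|\phi_j\rangle=v_j\prod_i\big(1+\mathbf u_i\cdot R(V_{ij})\mathbf a_i\big).$$

The function $\ell$ is the likelihood of the label. The next lemma says that it localizes the label, whatever the input and the measurement directions are. The use of a growing Hessian to control a log-concave measure is familiar from stochastic localization [12].

**Lemma 3.** *Let $T=8+C_1L^2/n$ for a suitable constant $C_1$. For every product input and every admissible $\mathbf u$, there is $y\in[-1,1]^L$ with*
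$$\int e^{|k-y|^2/4}\,\ell\,d\pi\le e^{T/2}\int\ell\,d\pi.$$

*Proof.* We have $\mathbf u_i\cdot B_i(k)\mathbf a_i=w_i\cdot k$ with $w_i=G_{\tau(i)}^T(\mathbf u_i\otimes\mathbf a_i)/\sqrt L$. On $\mathcal K$, $|w_i\cdot k|\le1/18$. Let $A=\sum_iw_iw_i^T$, and let $\pi'$ be the probability measure proportional to $\ell\,d\pi$. The Hessian of its negative log-density is
$$\mathbb I+\sum_i\frac{w_iw_i^T}{(1+w_i\cdot k)^2}\ \succeq\ H:=\mathbb I+A/2.$$

Let the columns of $O$ be orthonormal eigenvectors for the nine smallest eigenvalues $\lambda_1\le\dots\le\lambda_9$ of $A$. The exceptional types in Lemma 2(b) account for at most $n/4000\le m/2$ qubits. So at least $m/2$ strong qubits have other types, and
$$9\lambda_9\ge\sum_i|O^Tw_i|^2\ge\frac m2\,\frac{c_0^2u_0^2}{L}.$$
Thus $\mathrm{Tr}H^{-1}\le8+2L/\lambda_9\le T$.

The Brascamp–Lieb inequality [13] states that a density $e^{-\varphi}$ on a convex body with $\nabla^2\varphi\succeq H\succ0$ has covariance at most $H^{-1}$. It applies to $\pi'$ and to all its exponential tilts. Let $y$ be the mean of $\pi'$. The function $\theta\mapsto\ln\int e^{\theta\cdot(k-y)}d\pi'$ and its gradient vanish at $0$, and its Hessian is at most $H^{-1}$. Hence
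$$\int e^{\theta\cdot(k-y)}d\pi'\le e^{\theta^TH^{-1}\theta/2}.$$
Averaging over a centered Gaussian $\theta$ with covariance $\mathbb I/2$ gives
$$\int e^{|k-y|^2/4}d\pi'\le\det(\mathbb I-H^{-1}/2)^{-1/2}\le e^{\mathrm{Tr}H^{-1}/2}.$$
The last step uses $-\ln(1-x/2)\le x$ on $[0,1]$. ∎

Alice knows the sample $(k_j,V_j)$, so we need one sample that works for all her choices at once.

**Lemma 4.** *There are constants $C_2,C_3$ and a sample $(k_j,V_j)_{j=1}^J$ with the following properties.*

*(a) $F(\mathcal U,\Lambda_s)\le1/100$ for all $s\ge s_0:=C_2/L$.*

*(b) For every product input, admissible $\mathbf u$ and $y\in[-1,1]^L$,*
$$\sum_jp_je^{|k_j-y|^2/4}\le1+\Big(\sum_jv_j\Big)\int e^{|k-y|^2/4}\,\ell\,d\pi.$$

*(c) For every product input and admissible $\mathbf u$, the nonzero vectors $E(\mathbf u)^{1/2}|\phi_j\rangle$, after normalization, have a Gram matrix of operator norm at most $C_3$.*

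The proof is in Appendix B. We fix such a sample from now on. For a finitely supported probability measure $\mu$ on $[0,\infty)$, let $\Lambda_\mu=\int\Lambda_s\,d\mu(s)$.

**Lemma 5.** *For any two such measures $\mu,\mu'$, with moment differences $d_q=\int s^q\,d(\mu-\mu')$,*
$$D(\Lambda_\mu,\Lambda_{\mu'})\le C_3\sum_{q\ge1}|d_q|\,\big[100(1+T/q)\big]^q.\tag{4}$$

*Proof.* We first stop the measurement part of the way through. Fix an input and an LOCC measurement, viewed as a tree in which each step acts on one party. Refine the outcomes so that each has a single Kraus operator, and append a rank-one measurement of every party at each leaf. Neither change decreases the distance.

At a node $z$, the accumulated Kraus operator $K_z$ is a product. Discarding zero operators, we have $K_z^\dagger K_z=t_zE(\mathbf u_z)$ with $t_z>0$. The number of strong targets starts at $0$, changes by at most one in each step, and ends at $n-h\ge m$. Stop each branch when this number first equals $m$. Below, $z$ runs over the stopping nodes. Each $\mathbf u_z$ is admissible, and
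$$\sum_zt_zE(\mathbf u_z)=\mathbb I,\qquad\sum_zt_z=1.\tag{5}$$
The remaining steps act on the post-measurement states. The total variation distance is therefore at most $\frac12\sum_z\|\Delta_z\|_1$, where
$$\Delta_z=K_z(\Lambda_\mu-\Lambda_{\mu'})(|a\rangle\langle a|)K_z^\dagger.$$

Next we show that the label is localized at the stopping node. The numbers $t_zp_j(z)$ form a probability distribution on pairs $(z,j)$. Write $\mathbb E$ for its expectation. Take $y_z$ from Lemma 3 and put $x=k_j-y_z$. Observe that $(\sum_jv_j)\int\ell\,d\pi=\mathrm{Tr}[E(\mathbf u)\varrho]$ for the state
$$\varrho=\sum_j|\gamma_j|^2|b_j\rangle\langle b_j|\otimes\int\bigotimes_i\frac{\mathbb I+(B_i(k)\mathbf a_i)\cdot\boldsymbol\sigma}{2}\,d\pi,$$
which does not depend on $z$. Lemmas 3 and 4(b), together with Eq. (5), give
$$\mathbb E\,e^{|x|^2/4}\le1+e^{T/2}\le e^T.$$
By Markov's inequality, $|x|^2$ is stochastically dominated by $4T+4Y$, where $Y$ is exponential with mean one. Let $\lambda=4T+8q$. Since $(\mathbb EY^{2q})^{1/2q}\le2q$, Minkowski's inequality yields
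$$\mathbb E\big[(\lambda+|x|^2)^{2q}\big]/\lambda^q\le(4\lambda)^q.\tag{6}$$

Finally we bound $\Delta_z$. Write $\gamma_jK_z|\phi_j\rangle=\sqrt{t_zp_j}\,|\xi_j\rangle$ with unit vectors $|\xi_j\rangle$, omitting zero terms. Expanding the exponential and using $d_0=0$,
$$\Delta_z=\sum_{q\ge1}\frac{(-1)^qd_q}{q!}\sum_{j,j'}W^{(q)}_{jj'}|\xi_j\rangle\langle\xi_{j'}|,\qquad
W^{(q)}_{jj'}=t_z\sqrt{p_jp_{j'}}\,|k_j-k_{j'}|^{2q}.$$
By Lemma 4(c), the map $|j\rangle\mapsto|\xi_j\rangle$ has squared norm at most $C_3$. The inner sum thus has trace norm at most $C_3\|W^{(q)}\|_1$.

Now $|x-x'|^2=f(x)\cdot g(x')$ for
$$f(x)=\big(|x|^2/\sqrt\lambda,\ \sqrt\lambda,\ \sqrt2x\big),\qquad g(x)=\big(\sqrt\lambda,\ |x|^2/\sqrt\lambda,\ -\sqrt2x\big).$$
Both vectors have squared length $(\lambda+|x|^2)^2/\lambda$. So $W^{(q)}=W_1W_2^T$, where $W_1$ and $W_2$ have rows $\sqrt{t_zp_j}\,f(k_j-y_z)^{\otimes q}$ and $\sqrt{t_zp_j}\,g(k_j-y_z)^{\otimes q}$. The trace norm of a product is at most the product of the Hilbert–Schmidt norms. Hence
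$$\|W^{(q)}\|_1\le\sum_jt_zp_j\,(\lambda+|k_j-y_z|^2)^{2q}/\lambda^q.$$
By Eq. (6), the sum of this bound over $z$ is at most $(16T+32q)^q$. Equation (4) follows from $q!\ge(q/e)^q$ and $32e<100$. ∎

### C. Verification with local inputs and measurements

**Theorem 1.** *For every sufficiently large $n$ there is an $n$-qubit gate $U$ with the following property. For each $0<\epsilon\le0.99$, some channel $\mathcal E$ satisfies*
$$r(\mathcal U,\mathcal E)\ge\epsilon,\qquad D(\mathcal U,\mathcal E)\le C\epsilon/\sqrt n.$$
*Consequently, every local strategy has $P(\epsilon,\Omega)\ge1-C\epsilon/\sqrt n$. Every local protocol that accepts $\mathcal U$ and rejects all channels with $r\ge\epsilon$, each with probability at least $1-\delta$, needs*
$$N\ge\frac{c\sqrt n}{\epsilon}\ln\frac1{2\delta}.\tag{7}$$

*Proof.* Take $L=\lfloor\sqrt n\rfloor$, so that $T\le8+C_1$. Apply Lemma 5 to the point masses at $0$ and $s_0$. Then $|d_q|=s_0^q$, and
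$$D(\mathcal U,\Lambda_{s_0})\le C_3\sum_{q\ge1}[100(1+T)s_0]^q\le C/\sqrt n.$$
Set $\epsilon'=\epsilon/0.99$ and $\mathcal E=(1-\epsilon')\mathcal U+\epsilon'\Lambda_{s_0}$. Lemma 4(a) gives $r(\mathcal U,\mathcal E)\ge\epsilon$, and $D(\mathcal U,\mathcal E)=\epsilon'D(\mathcal U,\Lambda_{s_0})$. If $\mathcal U$ always passes a local test, then $\mathcal E$ passes it with probability at least $1-D(\mathcal U,\mathcal E)$. Equation (7) follows from Observation 1. ∎

### D. Tolerant verification

No real device is exact, so a practical protocol should also accept slightly noisy channels. Say that a protocol has *tolerance* $\eta$ if it accepts all channels with $r\le\eta\epsilon$ and rejects all channels with $r\ge\epsilon$, each with probability at least $1-\delta$.

Lemma 5 shows that Alice mainly sees the low moments of the noise strength. We therefore match these moments, a standard method for statistical lower bounds [14]. The quadratically spaced nodes below are adapted from Špalek's dual polynomial for the OR function [15].

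**Theorem 2.** *For every sufficiently large $n$ and every $\eta$ with $C/\sqrt n\le\eta<1$, there is an $n$-qubit gate $U$ with the following property. For each $0<\epsilon\le0.99$, some channels $\mathcal E,\mathcal E'$ satisfy*
$$r(\mathcal U,\mathcal E)\le\eta\epsilon,\qquad r(\mathcal U,\mathcal E')\ge\epsilon,\qquad D(\mathcal E,\mathcal E')\le\tfrac12\,\epsilon\,e^{-c(\eta^2n)^{1/3}}.$$
*Consequently, every local protocol with tolerance $\eta$ needs*
$$N\ge\frac1\epsilon\,e^{c(\eta^2n)^{1/3}}\ln\frac1{2\delta}.\tag{8}$$

*Proof.* Put $X=(\eta^2n)^{1/3}$ and $\Gamma=8/\eta$. For a constant $0<\kappa\le1$, take
$$L=\lfloor\kappa(\eta n^2)^{1/3}\rfloor,\qquad Q=\lfloor(400\,\Gamma s_0)^{-1/2}\rfloor.$$
This $L$ is in the allowed range for large $n$. We have $T\le8+C_1\kappa^2X$ and $Q\ge c\sqrt\kappa X-1$, with $c$ independent of $\kappa$. Fix $\kappa$ small, and then take the constant in $\eta\ge C/\sqrt n$ large. This ensures $Q\ge T$ and $Q\ge cX$.

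Consider the nodes $s_0$ and $s_i=\Gamma i^2s_0$ for $1\le i\le Q$. All lie in $[s_0,1/400]$. Lagrange interpolation gives, for every polynomial $p$ of degree at most $Q$,
$$p(0)=\sum_{i=0}^Q\omega_i\,p(s_i),\qquad\omega_i=\prod_{i'\ne i}\frac{s_{i'}}{s_{i'}-s_i}.$$
In particular $\sum_i\omega_i=1$. We have $\omega_0>0$, and for $i\ge1$,
$$|\omega_i|=\frac1{\Gamma i^2-1}\cdot\frac{2\,(Q!)^2}{(Q-i)!\,(Q+i)!}\le\frac4{\Gamma i^2}.$$
Hence $b:=\sum_{\omega_i<0}|\omega_i|\le7/\Gamma=7\eta/8$.

Let $\mu$ put mass $1/(1+b)$ at $0$ and mass $|\omega_i|/(1+b)$ at each $s_i$ with $\omega_i<0$. Let $\mu'$ put mass $\omega_i/(1+b)$ at each $s_i$ with $\omega_i>0$. Both are probability measures. They satisfy $d_q=0$ for $q\le Q$, and $|d_q|\le400^{-q}$ for all $q$. Since $Q\ge T$, Lemma 5 gives
$$D(\Lambda_\mu,\Lambda_{\mu'})\le C_3\sum_{q>Q}2^{-q}=C_32^{-Q}.$$
Moreover $r(\mathcal U,\Lambda_\mu)\le b\le7\eta/8$, while $r(\mathcal U,\Lambda_{\mu'})\ge0.99$ by Lemma 4(a).

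With $\epsilon'=\epsilon/0.99$, take $\mathcal E=(1-\epsilon')\mathcal U+\epsilon'\Lambda_\mu$ and $\mathcal E'=(1-\epsilon')\mathcal U+\epsilon'\Lambda_{\mu'}$. Because $X$ exceeds a large constant, the prefactor can be absorbed by decreasing $c$. Observation 1 gives Eq. (8). ∎

## III. Verification of multi-qubit Controlled-Z and Controlled-X gates

For $C^{n-1}Z=\mathbb I-2|1\cdots1\rangle\langle1\cdots1|$, the local protocols of Refs. [4,5] use about $(n+1)\epsilon^{-1}\ln\delta^{-1}$ trials, and that of Ref. [6] uses about $2n\epsilon^{-1}\ln\delta^{-1}$. For this gate, adaptivity removes the growth with $n$. Alice uses three tests.

1. With probability $1/6$, she inputs a uniformly random computational basis state and checks in the $Z$ basis that it is unchanged.
2. With probability $5/12$, she inputs a uniformly random product of $X$ eigenstates. She measures qubits $1,2,\dots$ in the $Z$ basis until an outcome is $0$ or only one qubit is left, and measures the rest in the $X$ basis. If a $0$ occurred, the test passes when the $X$ outcomes match the input signs. Otherwise it passes when the last sign is flipped.
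3. With probability $5/12$, she performs test 2 in the reverse qubit order.

**Observation 2.** *For $n\ge2$, this strategy has $P(\epsilon,\Omega)\le1-\epsilon/6$. Hence $C^{n-1}Z$ and $C^{n-1}X$ can be verified with Pauli inputs and adaptive Pauli measurements in*
$$N\le\lceil6\epsilon^{-1}\ln\delta^{-1}\rceil$$
*trials.*

*Proof.* Fix an $X$-basis input with ideal output $\psi$. Identify a function $\varphi$ on the uniformly weighted cube $\{0,1\}^n$ with the vector $\sum_x\varphi(x)\langle x|\psi\rangle|x\rangle$. This is an isometry.

Let $f(x)$ be the position of the first zero of $x$, with $f=n$ if there is none. Define $g(x)$ in the same way from the other end. The pass projectors $P_f,P_g$ of tests 2 and 3 are the conditional expectations given $f$ and $g$. Therefore
$$\mathrm{Tr}(P_fP_g)=\sum_{i,i'}\frac{\Pr(f=i,g=i')^2}{\Pr(f=i)\Pr(g=i')}.$$
For $i+i'\le n$ the two events are independent. These terms sum to the probability of at least two zeros, which is $1-(n+1)2^{-n}$. A single zero contributes $2^{1-n}$ at each interior position and $2^{-n}$ at each end. The all-ones string contributes $1/4$. Thus
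$$\|(P_f-\psi)(P_g-\psi)\|^2\le\mathrm{Tr}(P_fP_g)-1=\tfrac14+(n-3)2^{-n}\le\tfrac5{16}<\left(\tfrac35\right)^2.$$
Two projectors obey $\|P+P'\|\le1+\|PP'\|$. It follows that $(P_f+P_g)/2\le\frac45\mathbb I+\frac15\psi$.

Let $P_Z$ and $P_X$ be the sums of $\rho^T\otimes\mathcal U(\rho)$ over the two input bases. The bases are mutually unbiased, so $P_ZP_X=\Phi_{\mathcal U}$ and $P_Z+P_X\le\mathbb I+\Phi_{\mathcal U}$. Consequently
$$\Omega\le\tfrac16P_Z+\tfrac56\left(\tfrac45\mathbb I+\tfrac15P_X\right)\le\tfrac56\mathbb I+\tfrac16\Phi_{\mathcal U}.$$
For $C^{n-1}X$, conjugate the last qubit by a Hadamard gate. ∎

## IV. Applications in state certification and fidelity estimation

### A. State certification

**Observation 3.** *Theorems 1 and 2 hold for certifying the pure state $|\psi\rangle=U|0\cdots0\rangle$ by LOCC on each copy, with $r$ replaced by $1-\langle\psi|\rho|\psi\rangle$. For fixed $\delta<1/2$, they also hold, up to constants, when single-qubit measurements on different copies are interleaved arbitrarily.*

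*Proof.* For the input $|0\cdots0\rangle$, Lemma 1 gives $|\gamma_j|^2=1/J$. The fidelity of $\Lambda_s(|0\cdots0\rangle\langle0\cdots0|)$ with $\psi$ is therefore exactly the right side of Eq. (3). The bounds on $D$ hold for this input, which proves the first claim.

For the second claim, change the copies from one hypothesis to the other, one at a time. At each change the other copies are in known states and can be simulated classically. What remains is a randomized LOCC measurement of one copy, so the acceptance probability moves by at most $D$. Hence $N\ge(1-2\delta)/D$. ∎

This answers the two questions of Ref. [10] quoted at the start. Some states require $\Omega(\sqrt n/\epsilon)$ copies, and every LOCC verification operator for them has spectral gap $O(n^{-1/2})$. At fixed $\epsilon$, a protocol that handles all states with polynomially many copies must have tolerance $\eta=O(n^{-1/2}\ln^{3/2}n)$.

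### B. Fidelity estimation

**Observation 4.** *For some $n$-qubit gates, and for some $n$-qubit pure states, every local protocol that estimates the fidelity to additive error $0.4$ with probability at least $2/3$ needs $\exp[\Omega(n^{1/3})]$ trials.*

*Proof.* Take $\eta=1/10$ and $\epsilon=0.99$ in Theorem 2 and Observation 3. The two fidelities are at least $0.9$ and at most $0.01$, so such an estimate distinguishes them with $\delta=1/3$. ∎

## V. Conclusion and outlook

The dimension-independent trial number of Ref. [4] cannot be reached with local operations for all gates. In the worst case the overhead is at least of order $\sqrt n$, and it is at least $\exp(cn^{1/3})$ when constant tolerance is required. For multi-qubit Controlled-Z(X) gates, it is at most six.

We have not determined the exact worst-case overhead, which lies between Eq. (7) and Eq. (1). The hard gates come from a random choice, and we do not bound their circuit size. The constants make the lower bounds asymptotic statements. Entangled inputs, joint measurements on several outputs and repeated use of the gate within one trial are outside the model.

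The closest earlier lower bound is that of Ref. [10], from which we take the idea of superposing exponentially many random product states. That bound is exponential, but it requires all but a small fraction of the qubits of each copy to be measured nonadaptively. Full adaptivity is handled here by the labels $k_j$, the bias in Eq. (2), and noise that depends on the distance between labels. Ref. [16] treats adaptive measurements along the Pauli axes only. The gate lower bounds of Ref. [17] come from a prescribed finite set of inputs, whereas ours allow every product input. The constant-overhead result of Ref. [8] covers all but an exponentially small fraction of states. Observation 3 shows that exceptions remain even when arbitrary LOCC is allowed.

## Appendix A: Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* Let $|b\rangle=J^{-1/2}\sum_x\pm|x\rangle$ with independent uniform signs. For a fixed unit vector $|a\rangle$, Hoeffding's inequality for the real and imaginary parts gives
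$$\Pr\big(|\langle a|b\rangle|\ge J^{-7/16}/2\big)\le4\exp(-J^{1/8}/16).$$
The product states have a $(J^{-1/2}/2)$-net with $2^{O(h^2)}$ elements. For large $h$, a union bound gives signs for which $|\langle a|b\rangle|\le J^{-7/16}$ for all product states. Apply the $J$ tensor products of $\mathbb I$ and $Z$ to $|b\rangle$. The resulting vectors are orthonormal and have both required properties. ∎

*Proof of Lemma 2.* Take independent standard Gaussian entries, and put $\beta=1/8000$. A Gaussian $p\times p'$ matrix has norm at most $\sqrt p+\sqrt{p'}+t$, except with probability $e^{-t^2/2}$ [18]. So (a) fails with probability at most $e^{-M/2}$.

For fixed $O'$, the matrices $G_\tau O'$ are independent $9\times9$ Gaussian matrices. The distance from each row to the span of the other rows is distributed as the modulus of a standard Gaussian. The least singular value is at least one third of the least such distance. Hence
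$$\Pr\big(\sigma_{\min}(G_\tau O')<2c_0\big)\le54c_0.$$
Choose $c_0$ with $(54c_0)^{\beta/2}=1/4$. The probability that this event occurs for at least $\beta M/2$ indices is then at most $2^M4^{-M}=2^{-M}$.

Put $\zeta=c_0\sqrt\beta/8$. The matrices with orthonormal columns have a $\zeta$-net in Hilbert–Schmidt norm of size at most $(9/\zeta)^{9L}$. If $C_0$ is large, then with positive probability (a) holds and every net point has fewer than $\beta M/2$ such indices.

For arbitrary $O$, take a net point $O'$ within distance $\zeta$. By (a), $\sum_\tau\|G_\tau(O-O')\|^2\le25M\zeta^2$. So at most $25M\zeta^2/c_0^2<\beta M/2$ indices have $\|G_\tau(O-O')\|>c_0$. Outside the two exceptional sets, $\sigma_{\min}(G_\tau O)\ge c_0$. ∎

## Appendix B: Proof of Lemma 4

We show that (a) fails with probability at most $1/10$, and that (b) and (c) fail with probability $o(1)$.

*Part (a).* Šidák's inequality [19] states that the standard Gaussian measure of an intersection of origin-symmetric slabs is at least the product of their measures. The set $\mathcal K$ is an intersection of $L+9M$ such slabs. By Lemma 2(a), the rows of $G_\tau/\sqrt L$ have length at most $5\sqrt{C_0}$, so each slab has measure at least a constant. Thus $\mathcal K$ has Gaussian measure at least $e^{-CL}$.

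Any ball of radius $\sqrt{c_1L}$ has Gaussian measure at most $(ec_1)^{L/2}$, by bounding the density by its maximum. For a small constant $c_1$, its $\pi$-measure is therefore at most $2^{-L}$. Take $C_2=8/c_1$. Equation (3) gives
$$\mathbb E\,F(\mathcal U,\Lambda_{s_0})\le J^{-1}+2^{-L}+e^{-8}\le10^{-3}.$$
Markov's inequality and monotonicity in $s$ prove (a).

*Part (b).* This is a soft-covering argument in the spirit of Ref. [20]. Fix $(\mathbf a,\mathbf u,y)$. The left side is $S=\sum_jv_jY_j$, where
$$Y_j=e^{|k_j-y|^2/4}\prod_i\big(1+\mathbf u_i\cdot R(V_{ij})\mathbf a_i\big).$$
The $Y_j$ are independent. By Eq. (2), each has mean $\int e^{|k-y|^2/4}\ell\,d\pi$. Admissibility, $L\le m$ and $u_0n\le m$ give
$$0\le Y_j\le e^L\,2^m(1+u_0)^n\le e^{3m}.$$
Since $E_C/J$ is a mixture of product states, Lemma 1 gives $v_j\le J^{-7/8}J^{1/8}$. Hence $\sum_jv_j^2\le J^{-1/2}\le e^{-7m}$. By Hoeffding's inequality,
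$$\Pr(S-\mathbb ES\ge1/2)\le\exp(-e^m/2).$$

Both $S$ and $\mathbb ES$ depend on at most $7n$ real parameters in $[-1,1]$, namely the coordinates of $\mathbf a$, $\mathbf u$ and $y$. They are affine in each Bloch vector and smooth in $y$, with all first derivatives bounded by $2^{O(n)}$. The parameter set therefore contains a net of size $2^{O(n^2)}$ that approximates both functions to within $1/4$, for every sample. A union bound over this net proves (b).

*Part (c).* Each Gram entry factors over the control register and the target qubits. Each factor has modulus at most one by the Cauchy–Schwarz inequality. For a target that is not strong, the factor has modulus at most
$$\frac{|\langle a_i|V_{ij}^\dagger V_{ij'}|a_i\rangle|+u_0}{1-u_0}.$$
Fix a finite $0.03$-net $\mathcal A$ of the unit sphere of $\mathbb C^2$, and replace each $|a_i\rangle$ by a nearest $|a_i'\rangle\in\mathcal A$. The factor is then at most
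$$o_i=\min\big\{1,\ |\langle a_i'|V_{ij}^\dagger V_{ij'}|a_i'\rangle|+\tfrac1{10}\big\}.$$

Fix $j$, the net points and the set of strong targets, and condition on $(k_j,V_j)$. Let $j'\ne j$. For Haar-random $V$, the mean of $|\langle a|V|a\rangle|$ is $2/3$. Given $k_{j'}$, the $V_{ij'}$ are independent and have density at least $1/2$. So the conditional mean of $1-o_i$ is at least $\frac12(\frac13-\frac1{10})>\frac19$.

At least $n/2$ targets are not strong. With $\vartheta=(8/9)^{n/8}$, the product of the $o_i$ over these targets has mean at most $\vartheta^4$. Call $j'$ *close* if this product exceeds $\vartheta^2$. These events are conditionally independent, and each has probability at most $\vartheta^2$.

Because $0.021\ln2<\frac18\ln\frac98$, we have $J\le1/\vartheta$. The probability that at least $q_0$ indices are close is thus at most $(J\vartheta^2)^{q_0}\le\vartheta^{q_0}$. There are at most $(4|\mathcal A|)^n$ choices of $j$, net points and strong set. For a large constant $q_0$, with probability $1-o(1)$ every choice has fewer than $q_0$ close indices.

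Every absolute row sum of the Gram matrix is then at most $1+q_0+J\vartheta^2\le q_0+2=:C_3$. This bounds its operator norm. ∎
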